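\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\ebpm}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The converse theorem for harmonic Maass forms]{A short proof of the converse theorem for $L$-series of harmonic Maass forms}
\author{Claude}
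\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the converse theorem of Diamantis, Lee, Raji and Rolen for harmonic Maass forms. It treats integral and half-integral weights together. It uses no Mellin transforms, no uniqueness theorem for eigenfunctions of the Laplacian and no quoted set of generators of $\Gamma_0(N)$. It also lowers the bound on the moduli of the twists from $N^2-1$ to $\lceil N^2/4\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic Maass forms, among them the completions of Ramanujan's mock theta functions, usually grow exponentially at a cusp. Their Fourier coefficients are then too large for a Dirichlet series. Diamantis, Lee, Raji and Rolen \cite{DLRR} overcame this by letting the variable of the $L$-series be a test function. Their main result \cite[Theorem~5.1]{DLRR} is a converse theorem: the functional equations of finitely many twists of this $L$-series force modularity. The purpose of this paper is to prove that theorem more simply.

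We first describe the case of holomorphic functions and level $1$. For a smooth, compactly supported function $\ph$ on $\R_+=(0,\infty)$, put
\begin{equation}\label{e:lap}
(\scrL\ph)(u):=\int_0^\infty e^{-uy}\ph(y)\,dy,\qquad \ph_s(y):=y^{s-1}\ph(y).
\end{equation}
The $L$-series of $f(z)=\sum_{n\ge -n_0}a(n)e^{2\pi inz}$ is $L_f(\ph):=\sum_{n\ge -n_0}a(n)(\scrL\ph)(2\pi n)$.

\begin{theorem}\label{t:one}
Let $k\in\Z$, and assume that $a(n)=O(e^{C\sqrt n})$ for some $C>0$. Suppose that one non-zero $\ph$ satisfies
\[
L_f(\ph_s)=i^kL_f\bigl(y^{k-2}\ph_s(1/y)\bigr)\qquad (s=1,2,3,\dots).
\]
Then $f$ is a weakly holomorphic modular form of weight $k$ for $\SL_2(\Z)$.
\end{theorem}

The full result, for harmonic Maass forms of any level, character and weight in $\frac12\Z$, is Theorem~\ref{t:main}. The proof in \cite{DLRR} has four main ingredients, and we replace each of them by an elementary argument.
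\begin{enumerate}
\item In \cite{DLRR}, the functional equations become identities on the imaginary axis through analyticity and decay of $s\mapsto L_f(\ph_s)$, a contour shift and two Mellin inversions. We observe instead that the functional equations say that all moments of a compactly supported function vanish.
\item The identities are then extended to the upper half-plane by a uniqueness theorem for Laplace eigenfunctions \cite[Lemma~1.9.2]{B}. We apply the identity theorem for holomorphic functions twice, first to the shadow and then to the function itself.
\item Transformation laws are extracted by matrix identities, separately for integral and half-integral weights. We make one substitution, valid for all weights.
\item The proof ends with Razar's theorem on generators of $\Gamma_0(N)$ \cite{R}. We prove what is needed in a paragraph, by a Euclidean algorithm (Lemma~\ref{l:gen}). This is also where the number of twists drops.
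\end{enumerate}
We use no result of \cite{DLRR}. We also supply the growth estimate at the cusps, for which \cite{DLRR} refers to the classical case.

In \S\ref{s:sum}, which is not part of the proof, we add a direct derivation of the summation formula given as an application in \cite{DLRR}, in a corrected form.

\section{Context and previous work}

Twists entered converse theorems with Weil \cite{W}, and Shimura \cite[\S5]{Sh} found the twisted functional equations in half-integral weight. Razar \cite{R} showed that finitely many twists suffice. As reported in \cite{St}, Khoai proved that for holomorphic cusp forms it is enough to use primitive characters of modulus less than $N^2$, or less than $N$ when $N$ is a prime power. In the other direction, Steiner \cite{St} showed that for prime level $p\ge29$ the moduli up to $\sqrt{(p-24)/3}$ do not suffice.

Test functions appear in this subject in the work of Booker \cite{Boo} and of Miyazaki, Sato, Sugiyama and Ueno \cite{MSSU}. Shankhadhar and Singh \cite{ShS} proved a converse theorem for harmonic Maass forms of polynomial growth. The theorem of \cite{DLRR}, which allows exponential growth, has since been applied in \cite{DLR}. It has been extended to real-analytic modular forms by Drewitt and Pimm \cite{DP}, whose proof again uses Mellin inversion and an analogue of \cite[Lemma~1.9.2]{B}, and to vector-valued forms by Lim and Raji \cite{LR}.

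Several ideas below are borrowed. The $L$-series, its integral representation and the use of the operator $\delta_k$ are from \cite{DLRR}. So is the plan, which goes back to the classical proofs, of passing from twists to individual matrices by orthogonality of characters. The substitution in the proof of Theorem~\ref{t:main} is a form of the usual matrix identity for additive twists; compare the proof of \cite[Theorem~2]{St}. The factorisation \eqref{e:Delta} of the Laplacian is that of Bruinier and Funke \cite{BF}. Lemma~\ref{l:gen} is of the same kind as the results of Razar and Khoai. We know these through the accounts in \cite{DLRR} and \cite{St}, and we claim no priority for its method.

\section{Harmonic Maass forms}

Throughout, $N$ is a positive integer, $\psi$ is a Dirichlet character modulo $N$, and $k\in\frac12\Z$, with $4\mid N$ if $k\notin\Z$. We write $z=x+iy$ for a point of the upper half-plane $\HH$, and we take all powers with the principal branch.

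For odd $d$, let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3 \pmod 4$. For $\gamma=\sm *&*\\ c&d\esm\in\Gamma_0(N)$, put
\[
(f|_k\gamma)(z):=\mu(\gamma)^{-1}(cz+d)^{-k}f(\gamma z),\qquad
\mu(\gamma):=\begin{cases}1&\text{if }k\in\Z,\\ \left(\frac cd\right)\epsilon_d^{-2k}&\text{if }k\notin\Z.\end{cases}
\]
This is the usual right action of $\Gamma_0(N)$; see \cite{Sh} for $k\notin\Z$. The Laplacian of weight $k$ is
\begin{equation}\label{e:Delta}
\Delta_k:=-4y^2\partial_z\partial_{\bar z}+2iky\,\partial_{\bar z}=-4y^{2-k}\,\partial_z\circ y^k\partial_{\bar z}.
\end{equation}
We call a smooth function $F$ on $\HH$ \emph{harmonic} if $\Delta_kF=0$. By \eqref{e:Delta}, this means exactly that its \emph{shadow} $\xi_kF:=2iy^k\overline{\partial_{\bar z}F}$ is holomorphic.

\begin{definition}
The space $H'_k(N,\psi)$ consists of the harmonic functions $f$ such that
\begin{enumerate}
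\item[i)] $f|_k\gamma=\psi(d)f$ for every $\gamma=\sm *&*\\ *&d\esm\in\Gamma_0(N)$;
\item[ii)] for every $\gamma=\sm *&*\\ c&d\esm\in\SL_2(\Z)$ there is an $A>0$ with $(cz+d)^{-k}f(\gamma z)=O(e^{Ay})$ as $y\to\infty$.
\end{enumerate}
Its holomorphic elements are the weakly holomorphic modular forms.
\end{definition}

We normalise the Fricke involution in the same way for all weights:
\[
F^*(z):=(-i\sqrt Nz)^{-k}F(w),\qquad w:=-\frac1{Nz}.
\]
The numbers $-i\sqrt Nz$ and $-i\sqrt Nw$ are reciprocal and lie in the right half-plane, so $F^{**}=F$. In the notation of \cite{DLRR},
\begin{equation}\label{e:W}
F|_kW_N=i^{-k}F^*\quad\text{if }k\in\Z,\qquad\quad F|_kW_N=F^*\quad\text{if }k\notin\Z.
\end{equation}
We also need the operator $\delta_kF:=z\,\partial_xF+\frac k2F$.

\begin{lemma}\label{l:star}
If $F$ is harmonic, then so is $F^*$, and $\delta_k(F^*)=-(\delta_kF)^*$ on the imaginary axis.
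\end{lemma}

\begin{proof}
Since $dw/dz=1/(Nz^2)$ and $\Im w=y/(N|z|^2)$, the chain rule gives
\begin{equation}\label{e:xistar}
\xi_k(F^*)(z)=-(-i\sqrt Nz)^{k-2}(\xi_kF)(w),
\end{equation}
which is holomorphic. On the imaginary axis $dw/dz$ is real, so there $z\,\partial_x\bigl(F(w)\bigr)=-w(\partial_xF)(w)$. Hence, for $z=iy$,
\[
\delta_k(F^*)(z)=(-i\sqrt Nz)^{-k}\Bigl(-kF(w)-w(\partial_xF)(w)+\tfrac k2F(w)\Bigr)=-(\delta_kF)^*(z).\qedhere
\]
\end{proof}

By an \emph{admissible series} of period $M\in\N$ we mean a series
\begin{equation}\label{e:series}
f(z)=\sum_{n\ge-n_0}a(n)e^{2\pi inz/M}+\sum_{n<0}b(n)\,\Gamma\Bigl(1-k,\frac{4\pi|n|y}M\Bigr)e^{2\pi inz/M}
\end{equation}
with $a(n),b(n)=O(e^{C\sqrt{|n|}})$ for some $C>0$. Here $\Gamma(1-k,t):=\int_t^\infty r^{-k}e^{-r}\,dr$.

\begin{lemma}\label{l:series}
An admissible series converges absolutely and locally uniformly to a harmonic function. For some $A>0$ it is $O(e^{A(y+1/y)})$ on $\HH$.
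\end{lemma}

\begin{proof}
After rescaling $z$ we may take $M=1$. We have
\[
\Gamma(1-k,t)\le e^{-3t/4}\int_t^\infty r^{-k}e^{-r/4}\,dr\ll(1+t^{-|k|})e^{-3t/4},\qquad C\sqrt{|n|}\le|n|y+\frac{C^2}{4y}.
\]
The finitely many terms $a(n)e^{2\pi inz}$ with $n\le0$ are $O(e^{2\pi|n_0|y})$. By the two inequalities, every other term is
\[
\ll(1+y^{-|k|})\,e^{C\sqrt{|n|}-\pi|n|y}\le(1+y^{-|k|})\,e^{C^2/(4y)}e^{-2|n|y}.
\]
As $\sum_{n\ge1}e^{-2ny}\le 1/(2y)$, the convergence and the bound follow. On compact sets, differentiation changes these estimates only by powers of $|n|$. So we may differentiate term by term, and we obtain the holomorphic function
\begin{equation}\label{e:shadow}
(\xi_kf)(z)=-\sum_{n>0}\overline{b(-n)}\,(4\pi n)^{1-k}e^{2\pi inz}.
\end{equation}
Thus $f$ is harmonic.
\end{proof}

\section{$L$-series associated to harmonic Maass forms}

A \emph{test function} is a piecewise smooth function $\ph\colon\R_+\to\C$ with compact support in $\R_+$. We call it \emph{non-zero} if it does not vanish almost everywhere. We keep the notation \eqref{e:lap} and put
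\[
(\ph|_{2-k}W_N)(y):=(Ny)^{k-2}\ph\Bigl(\frac1{Ny}\Bigr).
\]

\begin{definition}[{\cite[\S4]{DLRR}}]
For an admissible series \eqref{e:series} and a test function $\ph$, set
\begin{align*}
L_f(\ph)&:=\sum_{n\ge-n_0}a(n)(\scrL\ph)\Bigl(\frac{2\pi n}M\Bigr)\\
&\qquad+\sum_{n<0}b(n)\Bigl(\frac{4\pi|n|}M\Bigr)^{1-k}\int_0^\infty\frac{(\scrL\ph_{2-k})(2\pi|n|(2t+1)/M)}{(1+t)^k}\,dt,\\
L_{\delta_kf}(\ph)&:=\tfrac k2L_f(\ph)+iL_{\partial_xf}(\ph_2).
\end{align*}
Here $\partial_xf$ is the admissible series obtained by multiplying $a(n)$ and $b(n)$ by $2\pi in/M$.
\end{definition}

\begin{lemma}\label{l:int}
These series converge absolutely, and $L_F(\ph)=\int_0^\infty F(iy)\ph(y)\,dy$ for both $F=f$ and $F=\delta_kf$.
\end{lemma}

\begin{proof}
For $\lambda=2\pi|n|/M>0$, the substitution $r=2\lambda y(1+t)$ gives
\[
\Gamma(1-k,2\lambda y)e^{\lambda y}=(2\lambda y)^{1-k}\int_0^\infty\frac{e^{-\lambda(2t+1)y}}{(1+t)^k}\,dt.
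\]
By Fubini's theorem, $L_f(\ph)$ is therefore the result of integrating the series for $f(iy)\ph(y)$ term by term, which Lemma~\ref{l:series} permits. Applying this also to $\partial_xf$ and $\ph_2$ gives the case $F=\delta_kf$.
\end{proof}

We can now turn a pair of functional equations into an identity on $\HH$.

\begin{proposition}\label{p:key}
Let $F,G$ be admissible series, $\omega\in\C$, and $\ph$ a non-zero test function. Suppose that, for $s=1,2,3,\dots$,
\begin{align}
L_F(\ph_s)&=\omega N^{1-k/2}L_G(\ph_s|_{2-k}W_N),\label{e:fe0}\\
L_{\delta_kF}(\ph_s)&=-\omega N^{1-k/2}L_{\delta_kG}(\ph_s|_{2-k}W_N).\label{e:fe1}
\end{align}
Then $F=\omega G^*$. If $F$ and $G$ are holomorphic, \eqref{e:fe0} alone suffices.
\end{proposition}

\begin{proof}
The function $E:=F-\omega G^*$ is harmonic by Lemmas~\ref{l:star} and~\ref{l:series}. The substitution $y\mapsto1/(Ny)$ gives
\[
N^{1-k/2}\int_0^\infty G(iy)(\ph_s|_{2-k}W_N)(y)\,dy=\int_0^\infty G^*(iy)\ph_s(y)\,dy,
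\]
and the same with $\delta_kG$ in place of $G$. By Lemmas~\ref{l:int} and~\ref{l:star}, the hypotheses therefore read
\[
\int_0^\infty E(iy)\ph(y)\,y^{s-1}dy=0,\qquad\int_0^\infty(\delta_kE)(iy)\ph(y)\,y^{s-1}dy=0\qquad(s=1,2,3,\dots).
\]
Polynomials are dense in $L^2$ of a compact interval, so $E(iy)\ph(y)$ and $(\delta_kE)(iy)\ph(y)$ vanish almost everywhere. Choose an open interval $J$ on which $\ph$ has no zero. Then $E$ and $\delta_kE$ vanish on the segment $iJ$, and hence so do $\partial_yE$ and $\partial_xE$.

Thus the holomorphic function $\xi_kE$ vanishes on $iJ$, and so on all of $\HH$. This says that $E$ is holomorphic. Since $E$ vanishes on $iJ$, it is zero. If $F$ and $G$ are holomorphic, then so is $E$ from the start, and \eqref{e:fe1} is not needed.
\end{proof}

\section{The converse theorem}

Let $f$ be an admissible series of period $1$, and let $\chi$ be a Dirichlet character modulo $D$, not necessarily primitive. The twist
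\[
f_\chi(z):=\sum_{u\bmod D}\overline{\chi(u)}\,f\Bigl(\frac{z+u}D\Bigr)
\]
is an admissible series of period $D$. Its coefficients are those of $f$ multiplied by the Gauss sums $\sum_u\overline{\chi(u)}e^{2\pi inu/D}$.

For $D\ge1$ coprime to $N$, we define a real character $\nu_D$ modulo $D$ and a constant $\eta_D$. If $k\in\Z$, let $\nu_D$ be the principal character and $\eta_D:=i^k$. If $k\notin\Z$, let
\[
\nu_D:=\Bigl(\frac{\cdot}D\Bigr),\qquad
\eta_D:=\Bigl(\frac{-1}D\Bigr)^{k-\frac12}\Bigl(\frac ND\Bigr)\epsilon_D^{-1}=\Bigl(\frac ND\Bigr)\epsilon_D^{-2k},
\]
where we used $\left(\frac{-1}D\right)=\epsilon_D^{-2}$. In both cases
\begin{equation}\label{e:mult}
\eta_D\,\nu_D(v)=\eta_1\,\mu(\gamma)\qquad\text{for }\gamma=\bpm *&*\\ Nv&D\ebpm\in\Gamma_0(N),
\end{equation}
and \eqref{e:W} reads $F|_kW_N=\eta_1^{-1}F^*$.

\begin{theorem}\label{t:main}
Let $f_1,f_2$ be admissible series of period $1$, and let $\ph$ be a non-zero test function. Suppose that, for every $D$ with $1\le D\le\lceil N^2/4\rceil$ and $\gcd(D,N)=1$, every character $\chi$ modulo $D$ and every $s=1,2,3,\dots$,
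\begin{align}
L_{f_{1,\chi}}(\ph_s)&=\eta_D\frac{\chi(-N)\psi(D)}{N^{k/2-1}}\,L_{f_{2,\bar\chi\nu_D}}(\ph_s|_{2-k}W_N),\label{e:FE0}\\
L_{\delta_k(f_{1,\chi})}(\ph_s)&=-\eta_D\frac{\chi(-N)\psi(D)}{N^{k/2-1}}\,L_{\delta_k(f_{2,\bar\chi\nu_D})}(\ph_s|_{2-k}W_N).\label{e:FE1}
\end{align}
Then $f_1\in H'_k(N,\psi)$ and $f_2=f_1|_kW_N$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~5.1]{DLRR} and the variant with a single $\ph$ in \cite[Remark~5.2]{DLRR}. There the same equations are assumed for $D\le N^2-1$, a range which has to be read as $D=1$ when $N=1$. They are assumed for a set of test functions with no common zero, and the proof takes this set to be stable under $\ph\mapsto\ph_s$. Some such stability is necessary. For $N=1$, $f_1=e^{2\pi iz}$ and $f_2=0$, both equations hold for all the functions $e^{2\pi y}\theta''(y)$ with $\theta\in C_c^\infty(\R_+)$, and the conclusion fails.
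\end{remark}

The range of $D$ comes from the following lemma. We use Dirichlet's approximation theorem in this form: for real $\alpha$ and real $Q\ge1$ there are integers $q,m$ with $1\le q\le Q$ and $|q\alpha-m|<1/Q$.

\begin{lemma}\label{l:gen}
The group $\Gamma_0(N)$ is generated by its elements with lower right entry in $\{1,\dots,\lceil N^2/4\rceil\}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup they generate. It contains $T=\sm1&1\\0&1\esm$ and $\sm1&0\\N&1\esm$, which settles $N=1$. Let $N\ge2$. Since $1\le N-1\le N^2/4$, the group $\Gamma$ contains
\[
\bpm-1&-1\\N&N-1\ebpm\bpm1-N&-1\\N&1\ebpm=-I.
\]
So it contains every element of $\Gamma_0(N)$ whose lower right entry (which is never $0$) has absolute value less than $N^2/4+1$.

In a given coset in $\Gamma_0(N)/\Gamma$, choose $\gamma$ with bottom row $(Nc,d)$ and $|c|$ minimal. If $c=0$, then $\gamma=\pm T^j\in\Gamma$, as required. Suppose that $c\ne0$. Multiplying on the right by a power of $T$, we arrange that $|d/c|\le N/2$. Dirichlet's theorem with $\alpha=d/(Nc)$ gives integers $q,m$ with
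\[
1\le q\le N/2,\qquad 0<|qd/c-mN|<2;
\]
the lower bound holds because $N\nmid qd$. Hence one of the two numbers $r=mN\pm1$ satisfies $|qd/c-r|<1$. Dividing $q$ and $r$ by their greatest common divisor preserves this inequality and makes $(Nq,r)$ the bottom row of some $\beta\in\Gamma_0(N)$. As $|r|<|qd/c|+1\le N^2/4+1$, we have $\beta\in\Gamma$. But $\gamma\beta^{-1}$ has lower left entry $N(cr-qd)$, and $|cr-qd|<|c|$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\gamma=\sm a&u\\Nv&D\esm\in\Gamma_0(N)$ with $1\le D\le\lceil N^2/4\rceil$. For every $\chi$ modulo $D$, Proposition~\ref{p:key} gives $f_{1,\chi}=\eta_D\chi(-N)\psi(D)(f_{2,\bar\chi\nu_D})^*$, that is,
\[
\sum_{u'\bmod D}\overline{\chi(u')}f_1\Bigl(\frac{z+u'}D\Bigr)
=\frac{\eta_D\psi(D)}{(-i\sqrt Nz)^{k}}\sum_{v'\bmod D}\chi(-Nv')\nu_D(v')f_2\Bigl(\frac{Nv'z-1}{NDz}\Bigr).
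\]
Multiply by $\chi(u)$ and average over $\chi$. Since $-Nuv\equiv1\pmod D$, only the terms $u'\equiv u$ and $v'\equiv v$ survive. With \eqref{e:mult} we get
\begin{equation}\label{e:add}
f_1\Bigl(\frac{z+u}D\Bigr)=\eta_1\mu(\gamma)\psi(D)\,(-i\sqrt Nz)^{-k}f_2\Bigl(\frac{Nvz-1}{NDz}\Bigr).
\end{equation}
Now let $\tau\in\HH$ and substitute $z=\tau/(Nv\tau+D)$, which lies in $\HH$ because $D>0$. Then
\[
\frac{z+u}D=\gamma\tau,\qquad\frac{Nvz-1}{NDz}=-\frac1{N\tau},\qquad(-i\sqrt Nz)^{-k}=(Nv\tau+D)^k(-i\sqrt N\tau)^{-k}.
\]
The first equality uses $aD=1+Nuv$. The last holds for principal branches because $-i\tau$ and $-iz$ both lie in the right half-plane. So \eqref{e:add} becomes
\[
f_1|_k\gamma=\psi(D)\,\eta_1f_2^*.
\]
Taking $\gamma=I$ gives $f_1=\eta_1f_2^*$, and so $f_2=\eta_1^{-1}f_1^*=f_1|_kW_N$. It follows that $f_1|_k\gamma=\psi(D)f_1$ for all the matrices $\gamma$ under consideration. They generate $\Gamma_0(N)$ by Lemma~\ref{l:gen}, so this transformation law holds on the whole group.

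By Lemma~\ref{l:series}, $f_1$ is harmonic, and only the growth condition remains. Let $\gamma=\sm*&*\\c&d\esm\in\SL_2(\Z)$. The function $\Phi(z):=y^{k/2}|f_1(z)|$ is invariant under $\Gamma_0(N)$, which contains $\gamma T^N\gamma^{-1}$. Hence
\[
|(cz+d)^{-k}f_1(\gamma z)|=y^{-k/2}\Phi(\gamma z)
\]
has period $N$ in $x$. For $|x|\le N$ and $y\ge1$, both $\Im(\gamma z)=y/|cz+d|^2$ and its reciprocal are $O_\gamma(y)$. Lemma~\ref{l:series} now bounds the last display by $O(e^{A'y})$ for some $A'>0$.
\end{proof}

\begin{corollary}
Let $f_1,f_2$ be holomorphic admissible series of period $1$ which satisfy \eqref{e:FE0} for all $D$, $\chi$ and $s$ as in Theorem~\ref{t:main}. Then $f_1$ is a weakly holomorphic modular form of weight $k$ and character $\psi$ for $\Gamma_0(N)$, and $f_2=f_1|_kW_N$.
\end{corollary}

\begin{proof}
Equation \eqref{e:FE1} entered only through Proposition~\ref{p:key}, which does not require it here.
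\end{proof}

This contains \cite[Corollary~5.3]{DLRR}. The case $N=1$, $f_1=f_2$ is Theorem~\ref{t:one}, which contains \cite[Theorem~1.1]{DLRR}.

\subsection{The summation formula for harmonic lifts}\label{s:sum}
The summation formula \cite[Theorem~5.6]{DLRR} can be obtained without $L$-series, from the known relation between a mock modular form and the period polynomial of its shadow (see \cite{BGKO}). We write $g^+$ and $g^-$ for the two sums in an admissible series $g$.

\begin{proposition}
Let $k\in2\N$. Suppose that $g$ and $h=g|_{2-k}W_N$ are admissible series of weight $2-k$ and period $1$, and let $f=\xi_{2-k}g=\sum_{n>0}a_f(n)e^{2\pi inz}$. Then, for $y>0$,
\begin{equation}\label{e:period}
g^+(iy)-(h^+|_{2-k}W_N)(iy)=2^{1-k}\int_0^\infty\overline{f(it)}\,(t+y)^{k-2}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:shadow} in weight $2-k$ and termwise integration,
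\[
-g^-(iy)=\sum_{n>0}\overline{a_f(n)}\,\frac{\Gamma(k-1,4\pi ny)}{(4\pi n)^{k-1}}e^{2\pi ny}=2^{1-k}\int_y^\infty\overline{f(it)}\,(t+y)^{k-2}\,dt.
\]
By \eqref{e:xistar}, the shadow of $h$ is $f|_kW_N$. The same formula for $h$ at $i/(Ny)$, with the substitution $t\mapsto1/(Nt)$, gives $(h^-|_{2-k}W_N)(iy)=2^{1-k}\int_0^y\overline{f(it)}(t+y)^{k-2}\,dt$. Add the two identities and use $g=h|_{2-k}W_N$.
\end{proof}

Integrated against a test function $\ph$, the left side of \eqref{e:period} becomes the left side of \cite[Theorem~5.6]{DLRR}. Since $f(it)$ decays rapidly at $0$ and $\infty$, dominated convergence turns the right side into
\[
\lim_{\varepsilon\to0^+}\sum_{n>0}\overline{a_f(n)}e^{-2\pi n\varepsilon}\int_0^\infty K_n(y)\ph(y)\,dy,\qquad K_n(y):=2^{1-k}\int_0^\infty e^{-2\pi nt}(t+y)^{k-2}\,dt.
\]
Split the last integral at $t=y$, and for $t<y$ expand $(2t+(y-t))^{k-2}$. The Whittaker function satisfies \cite[(13.16.1)]{NIST}
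\[
M_{1-\frac k2+l,\frac{k-1}2}(X)=(k-1)\binom{k-2}lX^{k/2}e^{X/2}\int_0^1e^{-Xr}r^l(1-r)^{k-2-l}\,dr
\]
for $0\le l\le k-2$, so we obtain
\[
K_n(y)=\sum_{l=0}^{k-2}\biggl(\frac{(k-2)!}{l!}\,\frac{y^le^{-2\pi ny}}{(4\pi n)^{k-1-l}}+\frac{2^{l+1}}{k-1}\,\frac{y^{\frac k2-1}e^{-\pi ny}}{(8\pi n)^{k/2}}\,M_{1-\frac k2+l,\frac{k-1}2}(2\pi ny)\biggr).
\]
This is the formula of \cite{DLRR} with two changes. The arXiv version of that paper has $(8\pi n)^{(k+1)/2}$ where we find $(8\pi n)^{k/2}$, and it writes the sum over $n$ without the convergence factor $e^{-2\pi n\varepsilon}$.

\end{document}
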